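\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{ex}[theorem]{Example}
\newtheorem{prob}[theorem]{Problem}
\newtheorem*{mainthm}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cf}{cf}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\setm}{\setminus}

\title[Path decompositions with infinitely many colours]
{Monochromatic path decompositions with infinitely many colours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C63, 05C70, 03E02}
\keywords{monochromatic path, graph partition, local colouring, singular cardinal}

\begin{document}

\begin{abstract}
D.~T.~Soukup proved that a finitely edge coloured infinite complete graph
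splits into monochromatic paths of different colours. We extend this to
colourings of $K_\kappa$ in which each vertex meets at most $\mu$ colours,
where $\mu$ may be infinite. For singular strong limit $\kappa>\mu$ the
extension holds exactly when $2^\mu<\cf(\kappa)$, and under $V=L$ we decide it
for all $\mu<\kappa$. We also show in ZFC that every countable colouring of
$K_{\aleph_{\omega_2}}$ has a monochromatic path of full size, which answers a
question of Soukup.
\end{abstract}
\maketitle

\section{Introduction}

Following R.~Rado \cite{R}, call a well ordered sequence of distinct vertices
of a graph a \emph{path} if each vertex has cofinally many neighbours among its
predecessors. For sequences of length at most $\omega$ this is the usual
notion. If the edges are coloured, then a path in the graph formed by a single
colour class is \emph{monochromatic}.

Extending an observation of P.~Erd\H os, Rado showed that a finitely coloured
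$K_\omega$ splits into monochromatic paths of different colours, and he asked
about uncountable complete graphs. M.~Elekes, D.~T.~Soukup, L.~Soukup and
Z.~Szentmikl\'ossy \cite{ESSS} settled the case of two colours on $\omega_1$,
and the full answer is due to D.~T.~Soukup. Let us say that $G=(V,E)$ is
\emph{$\kappa$-complete} if $|V|=\kappa$ and every vertex has fewer than
$\kappa$ non-neighbours.

\begin{theorem}[{\cite[Theorem 7.1]{S}}]\label{soukup}
If $\kappa$ is infinite, then every $\kappa$-complete graph whose edges are
coloured with finitely many colours has a vertex partition into monochromatic
paths of different colours.
\end{theorem}

C.~B\"urger and M.~Pitz \cite{BP} then proved the bipartite analogue
conjectured in \cite{S}: an $r$-coloured $K_{\kappa,\kappa}$, with $r$ finite,
splits into $2r-1$ monochromatic paths. For finite complete graphs it is now
known that $r$ paths do not always suffice \cite{LiW,LiuW}. In the finite
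setting, D.~Conlon and M.~Stein \cite{CS} and R.~Lang and Stein \cite{LS} also
considered \emph{$\mu$-local} colourings, in which the total number of colours
is unrestricted but each vertex meets at most $\mu$ of them.

For infinitely many colours, earlier work concerns connectivity rather than
paths. A.~Hajnal, P.~Komj\'ath, L.~Soukup and I.~Szalkai \cite{HKSS} studied
partitions into monochromatic connected sets, and large highly connected or
well-connected monochromatic sets are the subject of \cite{B,BHS,HSZ,LH}. For
paths, Soukup introduced the class $\mathbf P$ of those infinite $\kappa$ for
which every colouring of $K_\kappa$ with $\omega$ colours has a monochromatic
path of size $\kappa$. He asked whether ZFC proves $\mathbf P\neq\emptyset$ and
what $\min\mathbf P$ is, proposing $\omega_2$ and $\mathfrak c^+$ as candidates
\cite[Problem 8.2]{S}.

Our aim is to extend Theorem \ref{soukup} to local colourings and to infinitely
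many colours. At singular cardinals we use a covering property which we call
\emph{tameness} (Definition \ref{tame}). Every singular strong limit cardinal
is tame, and if $0^\#$ does not exist then every singular cardinal is tame.

\begin{mainthm}
Let $\kappa$ be infinite and let $c$ be a $\mu$-local edge colouring of a
$\kappa$-complete graph $G=(V,E)$. Assume one of the following:
\begin{enumerate}
\item $\mu$ is finite;
\item $\kappa$ is weakly compact and $\mu<\kappa$;
\item $\kappa$ is a tame singular cardinal, $2^\mu<\cf(\kappa)$ and
$\sup_{v\in V}|V\setm N(v)|<\kappa$.
\end{enumerate}
Then $V$ has a partition into at most $\mu$ monochromatic paths of different
colours.
\end{mainthm}

Case (1) contains Theorem \ref{soukup}. It is a short deduction from lemmas of
\cite{S}, and case (2) is a routine ultrafilter argument. The substance of the
paper is case (3). It gives in ZFC, for each $\mu$, a proper class of cardinals
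at which the decomposition theorem holds with $\mu$ colours; one of them is
$\beth_{(2^\mu)^+}$. The proof in \cite{S} is an induction on the number of
colours, so a different method is needed here.

The result is close to best possible. For tame singular $\kappa>2^\mu$, the
condition $2^\mu<\cf(\kappa)$ is necessary as well as sufficient (Corollary
\ref{iff}), and the bound on non-neighbours in (3) cannot be omitted. At
successors of regular cardinals the theorem fails for $\omega$ colours. If
$V=L$, then (1)--(3) cover all pairs $\mu<\kappa$ for which the conclusion
holds for $K_\kappa$ (Corollary \ref{inL}). As for Soukup's problem, we prove
in ZFC that
$$\aleph_\omega<\min\mathbf P\leq\aleph_{\omega_2},$$
with $\min\mathbf P=\aleph_{\omega_2}$ unless $0^\#$ exists (Corollary
\ref{minP}). In particular $\omega_2\notin\mathbf P$, although the analogous
statement for highly connected subgraphs of $K_{\omega_2}$ is consistent
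relative to large cardinals \cite{HSZ}.

Section \ref{secnot} fixes notation and Section \ref{secneg} contains the
counterexamples. In Section \ref{seclinks} we build long paths from the
neighbourhoods of a vertex lying outside an elementary submodel; the key
statement is Lemma \ref{spine}. Section \ref{secpaths} joins paths coming from
different submodels and produces monochromatic paths of singular size. In
Section \ref{secsmall} we decompose a set of size less than $\kappa$ using all
colours at once. These ingredients are combined in Section \ref{secmain}, and
we close with some questions.

\section{Notations}\label{secnot}

We write $N(v)$ for the neighbourhood of a vertex $v$. Given an edge colouring
$c$ of $G=(V,E)$ and a colour $i$, we let $G_i=(V,c^{-1}(i))$ and write
$N(v,i)$ for the neighbourhood of $v$ in $G_i$. Its elements are the
\emph{$i$-neighbours} of $v$. For standard set theory we refer to \cite{J}.

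\subsection*{Paths}
A sequence $(p_\xi)_{\xi<\tau}$ of distinct vertices is a path iff consecutive
vertices are adjacent and, for every limit $\delta<\tau$, the vertex $p_\delta$
is adjacent to $p_\xi$ for cofinally many $\xi<\delta$. A path \emph{from $a$
to $b$} has first vertex $a$ and last vertex $b$. A path \emph{of colour $i$}
is a path in $G_i$; the empty sequence and single vertices are paths of every
colour. Paths \emph{of different colours} form a family $(P_i)_{i\in I}$ in
which $P_i$ has colour $i$.

\begin{obs}\label{count}
Every path $P$ is connected. If all neighbours of the vertices of $X$ lie in
$W$, then $|P\cap X|\leq|W|+1$.
\end{obs}

Indeed, every vertex but the first has an earlier neighbour, and distinct
vertices of $P$ have distinct successors.

For infinite $\nu$, a set of at least $\nu$ vertices is \emph{$\nu$-connected}
if the graph it induces stays connected after deleting fewer than $\nu$
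vertices. A union of $\nu$-connected sets with $\nu$ vertices in common is
$\nu$-connected. A $\nu$-connected set remains so if we add vertices each of
which has $\nu$ neighbours in it.

\subsection*{Cardinals}
\begin{definition}\label{tame}
A singular cardinal $\kappa$ is \emph{tame} if for every $\lambda<\kappa$ there
is a family $\mc C_\lambda$ of fewer than $\kappa$ subsets of $\lambda$ such
that each $X\subseteq\lambda$ is contained in some $C\in\mc C_\lambda$ with
$|C|\leq|X|+\aleph_1$.
\end{definition}

If $\kappa$ is a strong limit, we can take $\mc C_\lambda=\mc P(\lambda)$. If
$0^\#$ does not exist, then by Jensen's covering theorem each uncountable set
of ordinals lies in a constructible set of the same size. So we can take
$\mc C_\lambda=\mc P(\lambda)\cap L$, which has size at most $\lambda^+$ for
infinite $\lambda$.

A stationary set $S$ of limit ordinals in a regular $\theta>\omega$ is
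\emph{non-reflecting} if $S\cap\gamma$ is non-stationary in $\gamma$ for all
$\gamma<\theta$ of uncountable cofinality. Such a set exists in each of the
following cases (see \cite{D,Jen}):
\begin{enumerate}[(i)]
\item $\theta$ is the successor of a regular cardinal;
\item $\theta$ is a successor cardinal and $0^\#$ does not exist;
\item $V=L$ and $\theta$ is not weakly compact.
\end{enumerate}

\section{Colourings with no decomposition}\label{secneg}

We begin with regular cardinals. The colouring below is defined by walking down
a sequence of clubs, a method due to S.~Todorcevic \cite{T}.

\begin{lemma}\label{walk}
Suppose that a regular $\theta>\omega$ has a non-reflecting stationary subset.
Then there are stationary sets $S_n\subseteq\theta$ $(n<\omega)$ and a
colouring $c:[\theta]^2\to\omega$ such that
$\{\alpha<\delta:c(\alpha,\gamma)=n\}$ is bounded in $\delta$ whenever
$\delta\in S_n$ and $\delta\leq\gamma<\theta$.
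\end{lemma}

\begin{proof}
Split a non-reflecting stationary set $S$ into disjoint stationary sets $S_n$.
For limit $\gamma<\theta$ choose a club $C_\gamma\subseteq\gamma$ disjoint from
$S$, and let $C_{\gamma+1}=\{\gamma\}$ for all $\gamma$. Define finite sets by
$F(\alpha,\alpha)=\emptyset$ and
$$F(\alpha,\gamma)=\{n:\gamma\in S_n\}\cup
F\bigl(\alpha,\min(C_\gamma\setm\alpha)\bigr)\qquad(\alpha<\gamma),$$
and put $c(\alpha,\gamma)=\min(\omega\setm F(\alpha,\gamma))$.

Fix $\delta\in S_n$. We show by induction on $\gamma\geq\delta$ that
$n\in F(\alpha,\gamma)$ for all large enough $\alpha<\delta$. This is clear for
$\gamma=\delta$. If $\gamma>\delta$, then $C_\gamma\cap\delta$ is bounded in
$\delta$. So $\min(C_\gamma\setm\alpha)=\min(C_\gamma\setm\delta)
\in[\delta,\gamma)$ for all large enough $\alpha<\delta$, and the inductive
hypothesis applies.
\end{proof}

\begin{ex}\label{exreg}
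If a regular $\theta>\omega$ has a non-reflecting stationary subset, then
$\theta\notin\mathbf P$.
\end{ex}

\begin{proof}
Take $c$ from Lemma \ref{walk} and suppose that $(p_\xi)_{\xi<\theta}$ is a
path of colour $n$. There is a club $D$ of ordinals $\delta$ such that
$p_\xi<\delta$ iff $\xi<\delta$. If $\delta\in S_n$ is a limit point of $D$,
then $p_\delta\geq\delta$ and $N(p_\delta,n)\cap\delta$ is unbounded in
$\delta$, a contradiction.
\end{proof}

The same colouring explains the last requirement in case (3) of the main
theorem; take for instance $\kappa=\beth_{\mathfrak c^{++}}$ below.

\begin{ex}\label{exalmost}
Suppose that $\kappa$ is singular and that $\theta=\cf(\kappa)>\omega$ has a
non-reflecting stationary subset. Then some countably coloured
$\kappa$-complete graph is not covered by countably many monochromatic paths.
\end{ex}

\begin{proof}
Let $B$ be a set of size $\kappa$, disjoint from $\theta$ and partitioned into
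sets $B_\gamma$ $(\gamma<\theta)$ of size less than $\kappa$. Make $B$ a clique
in a new colour $*$. For $\alpha<\gamma<\theta$, join $\alpha$ to all of
$B_\gamma$ in the colour $c(\alpha,\gamma)$ of Lemma \ref{walk}. This graph on
$\theta\cup B$ is $\kappa$-complete. If countably many monochromatic paths
cover $\theta$, then there is a path $(p_\xi)_{\xi<\theta}$ of some colour
$n<\omega$.

Give height $\gamma$ to the vertices of $\{\gamma\}\cup B_\gamma$. By
Observation \ref{count}, fewer than $\theta$ of the $p_\xi$ have height below
any given $\delta<\theta$. Hence there is a club of $\delta$ such that $p_\xi$
has height below $\delta$ iff $\xi<\delta$. Let $\delta\in S_n$ be a limit
point of this club. Then $p_\delta$ has some height $\gamma\geq\delta$, and it
has $n$-neighbours whose heights are cofinal in $\delta$. So
$p_\delta\in B_\gamma$, and this contradicts the choice of $c$.
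\end{proof}

Next we turn to singular cardinals of small cofinality. The first example blows
up a colouring of $K_{\omega_1}$ whose monochromatic components are stars; for
such colourings see \cite{B}, and compare \cite{EK}.

\begin{ex}\label{exstar}
If $\kappa$ is singular and $\theta=\cf(\kappa)\leq\omega_1$, then
$\kappa\notin\mathbf P$.
\end{ex}

\begin{proof}
Fix injections $e_\gamma:\gamma\to\omega$ and distinct
$x_\gamma\in{}^\omega2$ for $\gamma<\theta$. For $\alpha<\gamma$ put
$d(\alpha,\gamma)=(e_\gamma(\alpha),k,x_\alpha(k))$, where $k$ is least with
$x_\alpha(k)\neq x_\gamma(k)$. If $\alpha<\beta<\gamma$, then $d(\beta,\gamma)$
differs from both $d(\alpha,\gamma)$ and $d(\alpha,\beta)$. So every
monochromatic component of $d$ is a star.

Partition $\kappa$ into blocks $B_\gamma$ $(\gamma<\theta)$ of size less than
$\kappa$. Use $d(\alpha,\gamma)$ between $B_\alpha$ and $B_\gamma$, and one new
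colour inside the blocks. All edges of a monochromatic component meet a single
block, so monochromatic paths have size less than $\kappa$ by Observation
\ref{count}.
\end{proof}

\begin{ex}\label{exsing}
Suppose that $\mu$ is infinite and $\cf(\kappa)\leq2^\mu<\kappa$. Then
$K_\kappa$ has a colouring with $\mu$ colours such that no family of
monochromatic paths of different colours covers the vertices.
\end{ex}

\begin{proof}
Let $\theta=\cf(\kappa)$. Choose distinct points $x_t$ $(t<\theta)$ of the
Cantor cube ${}^\mu2$ and list its clopen sets as $(U_j)_{j<\mu}$. Define
$e_t\in{}^\mu2$ by $e_t(j)=1$ iff $x_t\in U_j$. For $0<s<\theta$ let $s^-$ be
the predecessor of $s$ if there is one, and $0$ otherwise. For
$0<s\leq t<\theta$ we can fix $j=j(s,t)<\mu$ with
$$e_s(j)=e_t(j)\neq e_{s^-}(j).$$

Take disjoint sets $B_t$ $(t<\theta)$ whose union $B$ has size $\kappa$, such
that $|B_t|>2^\mu+\sum_{s<t}|B_s|$. Add a set $A$ consisting of one new vertex
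$a_f$ for each $f\in{}^\mu2\setm\{e_t:t<\theta\}$. Colour the complete graph on
$A\cup B$ by $\mu\cup\{*\}$ as follows:
\begin{itemize}
\item edges inside $A$, and edges inside $B$ that meet $B_0$, get colour $*$;
\item edges from $B_s$ to $B_t$, where $0<s\leq t$, get colour $j(s,t)$;
\item edges from $a_f$ to $B_t$ get a colour $j<\mu$ with $f(j)\neq e_t(j)$.
\end{itemize}
Define the \emph{$j$-side} of a vertex of $B_t$ to be $e_t(j)$, and that of
$a_f$ to be $1-f(j)$. The two ends of an edge of colour $j$ have the same
$j$-side.

Suppose that paths $P_*$ and $P_j$ $(j<\mu)$ of the indicated colours cover
$A\cup B$. Choose $f\in{}^\mu2$ so that all vertices of $P_j$ have $j$-side
$f(j)$. By Observation \ref{count}, each $P_j$ has at most $2^\mu$ vertices in
$B_0$. Hence $P_*$ meets $B_0$, and so it misses $A$. If $a_f$ existed, it
would lie on none of the paths. Therefore $f=e_p$ for some $p<\theta$.

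Let $s=p+1$. If $P_j$ meets $B_s$, then $e_s(j)=e_p(j)$, so $j\neq j(s,t)$ for
all $t\geq s$. Thus all $j$-neighbours of vertices of $B_s$ lie in
$W=A\cup\bigcup_{t<s}B_t$. The same is true of the $*$-neighbours. By
Observation \ref{count}, at most $\mu\cdot|W|<|B_s|$ vertices of $B_s$ are
covered, a contradiction.
\end{proof}

\section{Constructing paths from links}\label{seclinks}

Throughout Sections \ref{seclinks}--\ref{secsmall}, $\mu$ is infinite, $\kappa$
is singular and $\theta=\cf(\kappa)>\mu$. We fix a graph $G$ on $\kappa$, a
$\mu$-local colouring $c$ of $G$ with values in $\kappa$, and a cardinal
$\lambda_*$ such that $\theta\leq\lambda_*<\kappa$ and
$|\kappa\setm N(v)|\leq\lambda_*$ for all $v$. Let $\Theta$ be a large enough
regular cardinal.

\subsection{Frames}

\begin{definition}
A \emph{frame} is a triple $(M,y,\lambda)$ such that $M\prec H(\Theta)$
contains $G$, $c$ and $\mu$, the cardinal $\lambda$ satisfies
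$\lambda_*\leq\lambda\leq|M|<\kappa$, all ordinals $\leq|M|$ belong to $M$,
$y\in\kappa\setm M$, and (W) below holds. Here a set $R\subseteq\kappa$ is
called \emph{small} if $R\in M$ and $|R|\leq\lambda$.
\begin{itemize}
\item[(W)] If $R$ is small, $Y\subseteq R$ and $\nu<|Y|$ is uncountable and
regular, then there is a small $R'\subseteq R$ with $|R'|=|R'\cap Y|=\nu$.
\end{itemize}
The frame is \emph{strong} if moreover ${}^\mu M\subseteq M$ and the following
holds.
\begin{itemize}
\item[(C)] If $R$ is small and $Y\subseteq R$, then there is a small $R'$ with
$Y\subseteq R'\subseteq R$ and $|R'|\leq|Y|+\aleph_1$.
\end{itemize}
\end{definition}

Note that $Y$ need not belong to $M$, and that (C) implies (W).

\begin{lemma}\label{frames}
Let $\lambda_*\leq\lambda<\kappa$ and let $x\subseteq H(\Theta)$ have size at
most $\lambda$. If $\kappa$ is tame or $\kappa=\aleph_{\omega_2}$, then there
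is a frame $(M,y,\lambda)$ with $x\subseteq M$. If $\kappa$ is tame and
$2^\mu<\kappa$, then it can be chosen to be strong.
\end{lemma}

\begin{proof}
Let $\kappa$ be tame. Take $M$ of size $\lambda+|\mc C_\lambda|$ which contains
the required elements and includes $x\cup\mc C_\lambda$, and take any
$y\in\kappa\setm M$. A small set $R$ has an injection into $\lambda$ that
belongs to $M$, and the preimages of the members of $\mc C_\lambda$ witness
(C). If also $2^\mu<\kappa$, then
$\rho^\mu\leq|\mc C_\rho|\cdot(\mu^+)^\mu<\kappa$ for all $\rho<\kappa$. In
this case we can take $M$ of size $(\lambda+|\mc C_\lambda|)^\mu$ and closed
under $\mu$-sequences.

For $\kappa=\aleph_{\omega_2}$ we show that (W) follows from the other
requirements. Fix $R$ and $Y$. For uncountable regular $\nu\leq|Y|$, let
$\rho(\nu)$ be the least size of a small $R'\subseteq R$ with
$|R'\cap Y|\geq\nu$. Enumerate such an $R'$ in type $\rho(\nu)$ inside $M$.
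Each proper initial segment is small, so it contains fewer than $\nu$ points of
$Y$. Hence $R'\cap Y$ is cofinal of order type $\nu$, and
$\cf(\rho(\nu))=\nu$. Singular cardinals below $\aleph_{\omega_2}$ have
cofinality at most $\omega_1$, so $\rho(\nu)=\nu$ whenever $\nu\geq\omega_2$.
Finally, if $\omega_1<|Y|$ then $\rho(\omega_1)\leq\rho(\omega_2)=\omega_2$,
which forces $\rho(\omega_1)=\omega_1$.
\end{proof}

For the rest of this section fix a frame $(M,y,\lambda)$. The word \emph{many}
will mean ``more than $|M|$'', except in the phrase ``cofinally many''. Every
member of $M$ of size at most $|M|$ is a subset of $M$, so
\begin{equation}\tag{$*$}\label{many}
\text{a set which belongs to $M$ and contains $y$ has many elements.}
\end{equation}
In particular, $y$ is adjacent to every vertex in $M$. Thus the sets
$$Y_i=N(y,i)\cap M$$
partition $\kappa\cap M$, and at most $\mu$ of them are non-empty. All colours
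at a vertex of $M$ belong to $M$, so $i\in M$ whenever $Y_i\neq\emptyset$.

Let $\Gamma_i$ be the graph on $\kappa$ in which two vertices are adjacent iff
they have many common $i$-neighbours. The sequence $(\Gamma_i)_{i<\kappa}$
belongs to $M$, and $Y_i$ is a clique of $\Gamma_i$ by \eqref{many}.

\subsection{Links and chains}

\begin{definition}
An \emph{$i$-link} is a non-empty finite path in $\Gamma_i$ whose first and
last vertices are in $Y_i$. A sequence $(L_\xi)_{\xi<\tau}$ of disjoint
$i$-links is a \emph{chain} if, for every limit $\delta<\tau$, many vertices
$z$ have the following property: $N(z,i)$ contains the first vertex of
$L_\delta$ and meets $L_\xi$ for cofinally many $\xi<\delta$. A family of
disjoint $i$-links is \emph{good} if it can be listed as a chain.
\end{definition}

A chain yields a path of colour $i$ as follows. Write down the vertices of its
links in order, and put a new vertex, a \emph{connector}, in front of each of
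them except the very first. In front of $L_\delta$ with $\delta$ a limit we use
a vertex $z$ as in the definition. Elsewhere we use a common $i$-neighbour of
the two consecutive vertices. There are at most $|M|$ places to fill and many
candidates for each. So the connectors can be chosen distinct and outside any
given set of size at most $|M|$.

Intervals of chains are chains. A chain remains a chain if we put a link at the
front, or after the last link if there is one. It also remains a chain if, in
any number of the gaps between consecutive links, we insert chains that have a
last link, as long as all links stay disjoint. Every countable family of
disjoint $i$-links is good.

The next two lemmas play the roles of Lemmas 4.3 and 4.6 of \cite{S}.

\begin{lemma}\label{good}
Let $\mc L$ be a family of $\rho\geq\omega$ disjoint $i$-links. The following
are equivalent:
\begin{enumerate}[(a)]
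\item $\mc L$ is good;
\item $\mc L$ has a good subfamily of size $\nu$ for each infinite regular
$\nu\leq\rho$;
\item $\mc L$ has a good subfamily of size $\rho$;
\item $\mc L$ can be listed as a chain of length $\rho$.
\end{enumerate}
Moreover, if $\mc L$ is good then it remains good after deleting fewer than
$\rho$ links.
\end{lemma}

\begin{proof}
For (a)$\Rightarrow$(b) take initial segments, and (d)$\Rightarrow$(a) is
trivial. For (c)$\Rightarrow$(d), take a chain of length $\rho$ in $\mc L$ and
insert the remaining links into distinct gaps.

For (b)$\Rightarrow$(c) we may assume that $\rho$ is singular, say the supremum
of cardinals $\rho_\alpha<\rho$ $(\alpha<\cf(\rho))$. In a chain of regular
length $\nu$, some tail avoids any given set of fewer than $\nu$ links. So we
can choose a chain of length $\cf(\rho)$ and then, recursively, chains of
length $\rho_\alpha+1$, with no link used twice. Insert the latter into the
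gaps of the former.

The same remark about tails shows that (b) survives the deletion of fewer than
$\rho$ links.
\end{proof}

Initial segments of $Y_i$ need not belong to $M$, so we cannot simply list
$Y_i$ as a chain of one-vertex links. The idea of the next proof is to enlarge
$Y_i$ to a set whose initial segments do belong to $M$. A related device is
used by C.~Lambie-Hanson \cite[Section 2]{LH} for well-connected sets.

\begin{lemma}\label{spine}
Suppose that $R$ is small and $|R|=|R\cap Y_i|=\nu$, where $\nu$ is uncountable
and regular. Then there is a good family of $\nu$ $i$-links inside $R$. If $R$
is $\nu$-connected in $\Gamma_i$, then the family can be chosen to partition
$R$.
\end{lemma}

\begin{proof}
We use induction on $\nu$. Identify $R$ with $\nu$ through a bijection in $M$,
and write $Y=R\cap Y_i$. First note that
\begin{equation}\tag{$**$}\label{tails}
\text{each tail of $R$ contains a good family of each infinite size }\rho<\nu.
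\end{equation}
For $\rho=\omega$ use one-vertex links. For uncountable regular $\rho$ use (W)
and the inductive hypothesis. For singular $\rho$, place good families of all
smaller infinite regular sizes one above the other and apply Lemma \ref{good}.

For $\gamma<\nu$, let $K_\gamma$ be the component of
$\Gamma_i[R\setm\gamma]$ which contains the clique $Y\setm\gamma$. It is
definable from $\Gamma_i$, $R\setm\gamma$ and any one of its vertices, so
$K_\gamma\in M$. These sets decrease with $\gamma$. Put
$$C=\{a\in R:a\text{ has a $\Gamma_i$-neighbour in $K_\gamma$ whenever }
a<\gamma<\nu\}.$$
Then $Y\subseteq C$, and $C=R$ if $R$ is $\nu$-connected in $\Gamma_i$. For
fixed $\delta<\nu$, the sets
$$\{a<\delta:a\text{ has a $\Gamma_i$-neighbour in }K_\gamma\}
\qquad(\delta\leq\gamma<\nu)$$
belong to $M$ and decrease to $C\cap\delta$. As $\nu$ is regular, they are
eventually constant. Hence $C\cap\delta\in M$ for all $\delta<\nu$.

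If $a\in C$ and $a<\gamma<\nu$, then $a$ lies on a link whose other vertices
are in $R\setm\gamma$. Indeed, take a finite path from $a$ to $Y$ through
$K_\gamma$, and a second one through $K_{\gamma'}$, where $\gamma'$ is above
the first path.

We now build a family $\mc L$ of disjoint links in $\nu$ steps. At step $\xi$,
if $\xi\in C$ is not yet covered, we add a link through $\xi$. Then, using
\eqref{tails}, we add a good family of size $|\xi|+\omega$ lying above $\xi$
and above all vertices used so far. At each step the used vertices form a
bounded set. In the end $\mc L$ covers $C$, and it remains to show that $\mc L$
is good.

Define a continuous increasing sequence $(\delta_\alpha)_{\alpha<\nu}$ in
$\nu$, starting with $\delta_0=0$. Given $\delta_\alpha=\varepsilon_0$, choose
$\varepsilon_{n+1}>\varepsilon_n$ above every link of $\mc L$ that meets
$\varepsilon_n$ and above the good family added at step $\varepsilon_n$. Let
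$\delta_{\alpha+1}=\sup_n\varepsilon_n$. Then every link of $\mc L$ lies inside
one interval $[\delta_\alpha,\delta_{\alpha+1})$. The family $\mc L_\alpha$ of
links in this interval has good subfamilies of all the sizes
$|\varepsilon_n|+\omega$. So it has size $|\delta_{\alpha+1}|$ and satisfies
Lemma \ref{good}(b). List each $\mc L_\alpha$ as a chain of length exactly
$|\delta_{\alpha+1}|$, and concatenate these chains.

We only have to check the chain condition at the first link of $\mc L_\beta$
for $0<\beta<\nu$. Let $a\in Y$ be its first vertex. If $\beta=\alpha+1$,
consider
$$\{z\in N(a,i):|N(z,i)\cap C\cap[\delta_\alpha,\delta_\beta)|
=|\delta_\beta|\}.$$
If $\beta$ is a limit, consider instead
$$\{z\in N(a,i):N(z,i)\cap C\cap\delta_\beta\text{ is cofinal in }
\delta_\beta\}.$$
In both cases the set belongs to $M$, because $C\cap\delta_\beta\in M$. It
contains $y$, because every link of $\mc L$ meets $Y\subseteq C$. By
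\eqref{many} it has many elements. Let $z$ be one of them, and recall that the
links are finite and cover $C$. In the first case $N(z,i)$ meets
$|\delta_\beta|$ links of $\mc L_\alpha$, and these are cofinal in our listing
of $\mc L_\alpha$. In the second case it meets links of $\mc L_\alpha$ for
cofinally many $\alpha<\beta$. So $z$ is as required.
\end{proof}

\begin{definition}
An infinite set $X$ of fewer than $\kappa$ vertices is \emph{flexible in colour
$i$} if the following holds. For all distinct $a,b\in X$ and all
$Z\subseteq\kappa\setm\{a,b\}$ with $|Z|\leq|X|$, there is a path of colour $i$
from $a$ to $b$ which has size at most $|X|$, avoids $Z$ and covers $X\setm Z$.
\end{definition}

This notion does not depend on the frame. We call a colour $i$ \emph{thick} in
the frame $(M,y,\lambda)$ if $|Y_i\cap\lambda|=\lambda$.

\begin{lemma}\label{flex}
Suppose that $\lambda$ is a limit cardinal and $i$ is thick. Then there are
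chains of $i$-links of every length less than $\lambda$, and every infinite
$X\subseteq Y_i$ with $|X|<\lambda$ is flexible in colour $i$.
\end{lemma}

\begin{proof}
The first statement follows from (W), applied to $Y_i\cap\lambda\subseteq
\lambda$, and Lemma \ref{spine}. For the second, let $\rho=|X|$ and fix $a$,
$b$ and $Z$. A chain of length $\rho^+$ has an interval of length $\rho+1$
which avoids $X\cup Z$. Insert the vertices of $X\setm(Z\cup\{a,b\})$ into
distinct gaps as one-vertex links. Put $a$ at the front and $b$ at the end, and
choose the connectors outside $Z$.
\end{proof}

\section{Monochromatic paths of singular size}\label{secpaths}

A single frame sees fewer than $\kappa$ vertices, so we must combine flexible
sets coming from different frames. To record which of them can be joined, we
use havens in the sense of N.~Robertson, P.~Seymour and R.~Thomas \cite{RST}.

\subsection{Joining flexible sets}

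Let $\sigma$ be an infinite regular cardinal. Suppose that $|X|\geq\sigma$ and
that, for each $Z\in[\kappa]^{<\sigma}$, the set $X\setm Z$ lies in a single
component $h(Z)$ of $G_i-Z$. We call the pair $(i,h)$ the
\emph{$\sigma$-direction} of $X$ in colour $i$. Subsets of $X$ of size at least
$\sigma$ have the same $\sigma$-direction.

A set of size at least $\sigma$ which is flexible in colour $i$ has a
$\sigma$-direction in that colour. When we speak of a flexible set with
direction $(i,h)$, we mean that it is flexible in colour $i$. If $i$ is thick
in a frame $(M,y,\lambda)$ and $\sigma\leq\lambda$, then $Y_i\cap\lambda$ also
has a $\sigma$-direction in colour $i$, being a clique of $\Gamma_i$. We call
these the \emph{$\sigma$-directions of the frame}. There are at most $\mu$ of
them, one for each thick colour.

\begin{lemma}\label{glue}
Let $(M,y,\lambda)$ be a frame with $\lambda$ a limit cardinal, and let
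$\sigma$ be regular with $\theta<\sigma<\lambda$. Suppose that
\begin{enumerate}[(a)]
\item $\mc L_i$ is a possibly empty good family of $i$-links for each $i$, all
these links are pairwise disjoint, and there are fewer than $\sigma$ of them in
total;
\item $J\subseteq\theta$, and for $j\in J$ the set $X_j$ is flexible in colour
$i_j$, has size at least $\sigma$, and its $\sigma$-direction is one of the
$\sigma$-directions of the frame.
\end{enumerate}
Then there are at most $\mu$ disjoint monochromatic paths of different colours
which together cover all the links and all the sets $X_j$.
\end{lemma}

\begin{proof}
Let $\tau=\theta+\sum_i|\mc L_i|<\sigma$. Each colour $i\in\{i_j:j\in J\}$ is
thick, so it has a chain of length $\sigma$ by Lemma \ref{flex}. Treating these
colours one at a time, add to $\mc L_i$ an interval of length $\tau$ of such a
chain, disjoint from all links present so far. By Lemma \ref{good}, the
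enlarged family can be listed as a chain $(L^i_\xi)_{\xi<\tau}$. List the other
non-empty families as chains too.

For $j\in J$, reserve the gap between $L^{i_j}_j$ and $L^{i_j}_{j+1}$. Let
$u_j,w_j\in Y_{i_j}$ be the vertices just before and just after this gap.
Choose distinct new connectors for all other places in all the chains. At most
$\tau$ vertices have now been used.

Next we choose, by recursion on $j\in J$, a finite path of colour $i=i_j$ from
$u_j$ to a new vertex $a_j\in X_j$, and another from $w_j$ to a new vertex
$b_j\in X_j$. All vertices of these paths except $u_j$ and $w_j$ will be new.
Let $Z$ be the set of vertices used so far, so that $|Z|\leq\tau<\sigma$. By
(b), one component $K$ of $G_i-Z$ contains both $X_j\setm Z$ and
$(Y_i\cap\lambda)\setm Z$. The vertex $u_j$ has many common $i$-neighbours with
any vertex of the latter set, so it has an $i$-neighbour in $K$. This gives the
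first path. Add it to $Z$ and find the second in the same way.

Finally, well order $J$ so that $|X_j|$ is non-decreasing, and treat the
indices in this order. At step $j$, let $Z$ consist of all vertices used so far
except $a_j$ and $b_j$. By flexibility, choose a path of colour $i_j$ from
$a_j$ to $b_j$ which has size at most $|X_j|$, avoids $Z$ and covers
$X_j\setm Z$. This is possible because
$|Z|\leq\tau+\theta\cdot|X_j|=|X_j|$. Together with the two finite paths it
forms a path from $u_j$ to $w_j$, which we put into the reserved gap.

Each chain has now become a path of its colour, since the original links remain
cofinal below each limit connector. These paths are disjoint and contain every
used vertex, so they cover the links and all the $X_j$. Only colours with
$Y_i\neq\emptyset$ occur.
\end{proof}

\subsection{A sequence of frames}

\begin{lemma}\label{seq}
Suppose that $\kappa$ is tame or $\kappa=\aleph_{\omega_2}$, and let $\eta$ be
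regular with $\mu^+<\eta\leq\theta$. Suppose that an ordinal
$F(\sigma,\mc H)<\kappa$ is given for each regular $\sigma\in(\theta,\kappa)$
and each set $\mc H$ of at most $\mu$ $\sigma$-directions.

Then there are a regular $\sigma\in(\theta,\kappa)$, a set $S\in[\eta]^\eta$
and frames $(M_\beta,y_\beta,\lambda_\beta)$ for $\beta\in S$, with each
$\lambda_\beta$ a limit cardinal above $\sigma$, such that the sets
$\mc H_\beta$ of $\sigma$-directions of these frames satisfy the following.
\begin{enumerate}[(a)]
\item If $\beta<\gamma$ are in $S$, then $\mc H_\beta\in M_\gamma$ and
$F(\sigma,\mc H_\beta)<\lambda_\gamma$.
\item Let $T\in[S]^{\mu^+}$ and let $\zeta$ be an ordinal with
$\zeta<\lambda_\beta$ for all $\beta\in T$. Then $\zeta$ is the union of a set
of size less than $\sigma$ and at most $\mu^+$ flexible sets, each with
$\sigma$-direction in $\mc H_\beta\cap\mc H_\gamma$ for some $\beta<\gamma$ in
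$T$.
\end{enumerate}
If $\kappa$ is tame and $2^\mu<\kappa$, then the frames can be chosen to be
strong.
\end{lemma}

\begin{proof}
We define a continuous, strictly increasing sequence of cardinals
$(\lambda_\beta)_{\beta<\eta}$ below $\kappa$, starting with
$\lambda_0=\lambda_*$. Limit steps stay below $\kappa$ because
$\eta\leq\cf(\kappa)$. Let $E=\{\beta<\eta:\cf(\beta)=\mu^+\}$. For
$\beta\notin E$ put $\lambda_{\beta+1}=\lambda_\beta^+$.

For $\beta\in E$, use Lemma \ref{frames} to choose a frame
$(M_\beta,y_\beta,\lambda_\beta)$, strong if required, with
$\mc H_\alpha\in M_\beta$ for all $\alpha\in E\cap\beta$. The vertex $y_\beta$
meets at most $\mu$ colours and $\cf(\beta)=\mu^+$. Hence there is
$f(\beta)<\beta$ such that
$$|N(y_\beta,i)\cap\lambda_\beta|\leq\lambda_{f(\beta)}$$
for every colour $i$ which is not thick in this frame. Put
$\sigma_\beta=\lambda_{f(\beta)}^+$, let $\mc H_\beta$ be the set of
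$\sigma_\beta$-directions of the frame, and choose $\lambda_{\beta+1}$ above
$\lambda_\beta$ and $F(\sigma_\beta,\mc H_\beta)$.

By Fodor's lemma, $\sigma_\beta$ has a constant value $\sigma$ on a stationary
set $S\subseteq E$. Then (a) holds.

For (b), each $v\in\zeta$ is adjacent to $y_\beta$ for all $\beta\in T$ and
meets at most $\mu$ colours. So $\zeta$ is the union of the sets
$$\zeta\cap N(y_\beta,i)\cap N(y_\gamma,i)\qquad
(\beta<\gamma\text{ in }T,\ i\text{ a colour}),$$
at most $\mu^+$ of which are non-empty. Those of size less than $\sigma$ have a
union of size less than $\sigma$. If one of them has size at least $\sigma$,
then $i$ is thick in both frames. In that case the set is flexible in colour
$i$ by Lemma \ref{flex}, and its $\sigma$-direction lies in
$\mc H_\beta\cap\mc H_\gamma$.
\end{proof}

\subsection{Paths of full size}

\begin{theorem}\label{ramsey}
Let $\mu$ be infinite and let $\kappa$ be singular with $\cf(\kappa)>\mu^+$.
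Suppose that $\kappa$ is tame or $\kappa=\aleph_{\omega_2}$. Then every
$\mu$-local colouring of $K_\kappa$ has a monochromatic path of size $\kappa$.
\end{theorem}

\begin{proof}
Call a $\sigma$-direction \emph{bounded} if the sizes of the flexible sets with
this direction are bounded below $\kappa$. Since $\mu<\theta$, we can let
$F(\sigma,\mc H)<\kappa$ be a common bound for all bounded members of $\mc H$.
Apply Lemma \ref{seq} with $\eta=\mu^{++}$. By part (b) with $\zeta=\sigma$,
there are $\beta<\gamma$ in $S$ and a direction
$d\in\mc H_\beta\cap\mc H_\gamma$.

By Lemma \ref{flex}, there are flexible sets with direction $d$ of every size
in $[\sigma,\lambda_\gamma)$. As $\lambda_\gamma$ is a limit cardinal above
$F(\sigma,\mc H_\beta)$, the direction $d$ is not bounded. Choose flexible sets
$X_j$ $(j<\theta)$ with direction $d$ whose union has size $\kappa$. Lemma
\ref{glue}, applied to the frame indexed by $\gamma$ with all $\mc L_i$ empty,
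covers this union by $\mu$ monochromatic paths. One of them has size $\kappa$.
\end{proof}

\begin{cor}\label{minP}
We have $\aleph_{\omega_2}\in\mathbf P$ and $\min\mathbf P>\aleph_\omega$. If
$0^\#$ does not exist, then $\mathbf P$ contains no successor cardinal, a
singular $\kappa$ is in $\mathbf P$ iff $\cf(\kappa)\geq\omega_2$, and
$\min\mathbf P=\aleph_{\omega_2}$.
\end{cor}

\begin{proof}
An injective colouring shows that $\omega\notin\mathbf P$. Each uncountable
cardinal below $\aleph_{\omega_2}$ is either a successor or singular of
cofinality at most $\omega_1$. Now combine Theorem \ref{ramsey}, Examples
\ref{exreg} and \ref{exstar}, and the facts recalled in Section \ref{secnot}.
\end{proof}

\section{A decomposition theorem for small sets}\label{secsmall}

In the proof of the main theorem, flexible sets will cover all vertices except
a small set. The next result deals with that set. Fix a strong frame
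$(M,y,\lambda)$.

\begin{theorem}\label{small}
For every small set $R$ there are possibly empty good families $\mc L_i$ of
$i$-links, one for each colour $i$, whose members together partition $R$.
\end{theorem}

The obvious candidates for the parts are the sets $R\cap Y_i$, but these need
not belong to $M$. We first show that one of them has a well connected
enlargement in $M$.

\begin{lemma}\label{core}
Suppose that $R$ is small and $|R|=\rho>\mu^+$ is regular. Then there are a
colour $i$ and a set $D\in M$ such that $R\cap Y_i\subseteq D\subseteq R$,
$|R\cap Y_i|=\rho$, and $D$ is $\rho$-connected in $\Gamma_i$.
\end{lemma}

\begin{proof}
Let $Q$ be the set of vertices $z$ which are adjacent to all of $R$ and such
that $N(z,i)\cap R$ is a clique of $\Gamma_i$ for every $i$. Then $Q\in M$ and
$y\in Q$. Call distinct $z,z'\in Q$ \emph{close} if
$|N(z,i)\cap N(z',i)\cap R|=\rho$ for some $i$.

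Among any $\mu^+$ members of $Q$, two are close. Indeed, as $c$ is $\mu$-local,
the sets $N(z,i)\cap N(z',i)\cap R$ formed from pairs of them cover $R$, and at
most $\mu^+<\rho$ of these sets are non-empty. Take in $M$ a maximal subset of
$Q$ with no close pair. It has size at most $\mu$, so it is included in $M$. By
maximality, $y$ is close to some $z\in Q\cap M$, say in colour $i$.

Let $D$ be the union of all subsets of $R$ which contain $N(z,i)\cap R$ and are
$\rho$-connected in $\Gamma_i$. Then $D\in M$ and $D$ is $\rho$-connected in
$\Gamma_i$. The cliques $N(z,i)\cap R$ and $R\cap Y_i$ share $\rho$ vertices,
so their union is $\rho$-connected and hence contained in $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
We use induction on $\rho=|R|$.

\textbf{Case 1:} $\rho\leq\mu^+$.

List each $R\cap Y_i$ in type at most $\mu^+$, as a sequence of one-vertex
links. Every initial segment of size at most $\mu$ belongs to $M$, so it has
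many common $i$-neighbours by \eqref{many}. Thus the sequence is a chain.

\textbf{Case 2:} $\rho>\mu^+$ is regular.

Put $R_0=R$. As long as $|R_\alpha|=\rho$, apply Lemma \ref{core} to $R_\alpha$
to get $i_\alpha$ and $D_\alpha$, and let
$R_{\alpha+1}=R_\alpha\setm D_\alpha$. At limit steps below $\mu^+$ take
intersections; these belong to $M$ because ${}^\mu M\subseteq M$. The set
$Y_{i_\alpha}$ meets $R_\alpha$ but not $R_{\alpha+1}$, so the $i_\alpha$ are
distinct colours at $y$. Hence the process stops at some $\beta<\mu^+$ with
$R_\beta\in M$ and $|R_\beta|<\rho$.

By Lemma \ref{spine}, each $D_\alpha$ is partitioned by a good family of
$i_\alpha$-links. Apply the inductive hypothesis to $R_\beta$. This uses none
of the colours $i_\alpha$, since $R_\beta$ misses $Y_{i_\alpha}$.

\textbf{Case 3:} $\rho>\mu^+$ is singular.

Let $\tau=\cf(\rho)+\mu^+<\rho$. Partition $R$ into $\cf(\rho)$ small sets of
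size less than $\rho$ and apply the inductive hypothesis to each. Let $\mc L_i$
be the union of the resulting good families of colour $i$.

Call $i$ \emph{heavy} if $|\mc L_i|>\tau$. In that case, for each regular $\nu$
with $\tau<\nu\leq|\mc L_i|$, one of the good families making up $\mc L_i$ has
size at least $\nu$. So $\mc L_i$ is good by Lemma \ref{good}.

The links of the other colours cover a set $W$ of size at most $\tau$. Using
(C), choose small sets $W\subseteq R'_0\subseteq R'_1\subseteq\dots\subseteq R$
of size at most $\tau$, such that $R'_{n+1}$ contains each of our links that
meets $R'_n$. Their union $R'$ is small and has size at most $\tau$, and each
of our links is either inside $R'$ or disjoint from it.

Discard the links inside $R'$, and replace them by the links which the
inductive hypothesis gives for $R'$. For heavy $i$, at most $\tau$ links are
deleted from or added to $\mc L_i$, so it stays good by Lemma \ref{good}. For
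any other $i$, the whole of $\mc L_i$ is replaced by a good family.
\end{proof}

\section{The main theorem}\label{secmain}

For case (1), and only there, we need three results of Soukup. Let $\kappa$ be
uncountable.

\begin{itemize}
\item[(S1)] Let $H$ be a finitely coloured bipartite graph with classes $X$ and
$Y$, where $|X|\leq|Y|=\kappa$ and $|Y\setm N(x)|<\kappa$ for all $x\in X$.
Then $X$ is covered by disjoint monochromatic paths of different colours in
$H$. (This is \cite[Theorem 6.2]{S}, in the form stated in
\cite[Theorem 4]{BP}.)
\item[(S2)] Every finitely coloured $\kappa$-complete graph has a colour $i$
and vertex sets $Y\subseteq A$ of size $\kappa$ such that, for all
$Z\subseteq Y$, the graph of colour $i$ induced on $A\setm Z$ is
$\kappa$-connected and contains a path of size $\kappa$.
(See \cite[Claim 7.1.2 and Lemma 4.6]{S}.)
\item[(S3)] A $\kappa$-connected graph of size $\kappa$ which contains a path
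of size $\kappa$ has a spanning path. (This is \cite[Lemma 4.3]{S}, applied to
the whole vertex set.)
\end{itemize}

\begin{theorem}\label{main}
Let $\kappa$ be infinite and let $c$ be a $\mu$-local edge colouring of a
$\kappa$-complete graph $G=(V,E)$. Assume one of the following:
\begin{enumerate}
\item $\mu$ is finite;
\item $\kappa$ is weakly compact and $\mu<\kappa$;
\item $\kappa$ is a tame singular cardinal, $2^\mu<\cf(\kappa)$ and
$\sup_{v\in V}|V\setm N(v)|<\kappa$.
\end{enumerate}
Then $V$ has a partition into at most $\mu$ monochromatic paths of different
colours.
\end{theorem}

\begin{proof}
We may assume that $V=\kappa$ and that the colours are ordinals below $\kappa$.
The following three cases cover all possibilities.

\textbf{Case 1:} $\mu$ is finite and $\kappa>\omega$.

Choose a maximal set $I$ of colours such that the set $B$ of vertices meeting
every colour of $I$ has size $\kappa$. The empty set qualifies and any such set
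has at most $\mu$ elements, so $I$ exists and $|I|\leq\mu$. By maximality, each
colour outside $I$ meets fewer than $\kappa$ vertices of $B$. Delete all edges
whose colour is outside $I$. As each vertex met only finitely many colours, we
still have $|B\setm N(v)|<\kappa$ for all $v\in V$.

We finish as in the closing arguments of \cite{S} and \cite{BP}. Apply (S2) to
$G[B]$ to get $i\in I$ and $Y\subseteq A\subseteq B$. Let
$$A'=A\cup\{x\in V:|N(x,i)\cap Y|=\kappa\}.$$
By a recursion of length $\kappa$, choose $Y'\in[Y]^\kappa$ such that every
$x\in A'\setm A$ has $\kappa$ $i$-neighbours in $Y\setm Y'$. Each vertex of
$V\setm A'$ is joined to all but fewer than $\kappa$ vertices of $Y'$ in
colours from $I\setm\{i\}$. By (S1), there are disjoint paths of different
colours from $I\setm\{i\}$ whose union is $(V\setm A')\cup Z$ for some
$Z\subseteq Y'$.

The remaining vertices form the set $A'\setm Z$. It arises from $A\setm Z$ by
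adding vertices which have $\kappa$ $i$-neighbours there. So in colour $i$ it
is $\kappa$-connected and contains a path of size $\kappa$. By (S3) it is the
vertex set of a path of colour $i$.

\textbf{Case 2:} $\mu<\kappa$, and $\kappa$ is $\omega$ or weakly compact.

We adapt the ultrafilter proof of Rado's theorem from \cite{ESSS}. By the
filter property of $\kappa$, there is a $\kappa$-complete proper filter $U$ on
$\kappa$ which contains the complements of all sets of size less than $\kappa$,
and contains either $N(v,i)$ or its complement for all $v$ and $i$. So each $v$
has a colour $d(v)$ with $N(v,d(v))\in U$. The function $d$ takes at most $\mu$
values. Otherwise, intersecting $\mu^+<\kappa$ of these sets with distinct
values of $d$ would give a vertex meeting more than $\mu$ colours.

We build paths $P_i$ in at most $\kappa$ steps. At each step, select the least
uncovered vertex $v$ and let $i=d(v)$. If $P_i$ is empty, start it with $v$.
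Otherwise choose an unused common $i$-neighbour $z$ of $v$ and of all vertices
selected earlier for $P_i$, and append $z,v$ to $P_i$. The selected vertices
are cofinal in $P_i$ at every stage, so each $P_i$ is a path. In the end these
paths partition $V$.

\textbf{Case 3:} $\mu$ is infinite and (3) holds.

The standing assumptions of Sections \ref{seclinks}--\ref{secsmall} are
satisfied, with $\theta=\cf(\kappa)$. Let $\sigma\in(\theta,\kappa)$ be regular
and let $\mc K$ be a set of $\sigma$-directions. Call a set of vertices
\emph{$(\sigma,\mc K)$-coverable} if it is contained in the union of a set of
size less than $\sigma$ and at most $\theta$ flexible sets with
$\sigma$-directions in $\mc K$. A union of $\theta$ such sets is again
$(\sigma,\mc K)$-coverable. So if $\kappa$ is not $(\sigma,\mc K)$-coverable,
then neither is some ordinal below $\kappa$.

A set $\mc H$ of at most $\mu$ $\sigma$-directions has at most $2^\mu<\theta$
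subsets. Hence there is an ordinal $F(\sigma,\mc H)<\kappa$ such that, for all
$\mc K\subseteq\mc H$,
$$F(\sigma,\mc H)\text{ is $(\sigma,\mc K)$-coverable}
\quad\Longrightarrow\quad\kappa\text{ is $(\sigma,\mc K)$-coverable}.$$
Apply Lemma \ref{seq} to this $F$ with $\eta=(2^\mu)^+$, using strong frames.
Since $(2^\mu)^\mu<\eta$, the $\Delta$-system lemma lets us shrink $S$, keeping
its size, so that
$$\mc H_\beta\cap\mc H_\gamma=\mc K\qquad\text{for all }\beta<\gamma
\text{ in }S$$
with a fixed set $\mc K$. Let $\beta=\min S$ and choose
$T\subseteq S\setm\{\beta\}$ of size $\mu^+$. By Lemma \ref{seq}(a), the
ordinal $\zeta=F(\sigma,\mc H_\beta)$ is below $\lambda_\gamma$ for all
$\gamma\in T$. By Lemma \ref{seq}(b), it is $(\sigma,\mc K)$-coverable. As
$\mc K\subseteq\mc H_\beta$, it follows that $\kappa$ is
$(\sigma,\mc K)$-coverable.

Fix $\gamma\in T$. We have $\mc H_\beta\in M_\gamma$ and
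$|\mc H_\beta|\leq\mu$, and $M_\gamma$ is closed under $\mu$-sequences, so
$\mc K\in M_\gamma$. Also $\sigma\in M_\gamma$. By elementarity, there is a set
of vertices $R\in M_\gamma$ with $|R|<\sigma$ such that $\kappa\setm R$ is
covered by at most $\theta$ flexible sets $X_j$ with $\sigma$-directions in
$\mc K\subseteq\mc H_\gamma$.

The set $R$ is small in the frame $(M_\gamma,y_\gamma,\lambda_\gamma)$. So
Theorem \ref{small} partitions it into the links of good families $\mc L_i$.
Now Lemma \ref{glue}, applied in this frame to the $\mc L_i$ and the $X_j$,
gives at most $\mu$ disjoint monochromatic paths of different colours which
cover $\kappa$.
\end{proof}

Let $D(\kappa,\mu)$ be the statement that every colouring of $K_\kappa$ with
$\mu$ colours admits a vertex partition into monochromatic paths of different
colours. Theorem \ref{main} and Example \ref{exsing} give an exact threshold.

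\begin{cor}\label{iff}
If $\kappa>2^\mu$ is a tame singular cardinal, then $D(\kappa,\mu)$ holds iff
$2^\mu<\cf(\kappa)$. This applies to every singular strong limit $\kappa>\mu$,
and to every singular $\kappa>2^\mu$ if $0^\#$ does not exist.
\end{cor}

\begin{cor}\label{inL}
Assume $V=L$. Let $\kappa$ be infinite and $1\leq\mu<\kappa$. Then
$D(\kappa,\mu)$ holds iff $\mu$ is finite, or $\kappa$ is weakly compact, or
$\kappa$ is singular with $\cf(\kappa)>\mu^+$.
\end{cor}

\begin{proof}
By Theorem \ref{main} we may assume that $\mu$ is infinite and that $\kappa$ is
not weakly compact. If $\kappa$ is singular, use GCH and Corollary \ref{iff}.
If $\kappa$ is regular, then it has a non-reflecting stationary subset. In the
colouring of Example \ref{exreg} all monochromatic paths have size less than
$\kappa$, so $\mu$ of them cannot cover $\kappa$.
\end{proof}

\section{Open problems}

We used tameness only to obtain frames, and we do not know whether it is
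needed.

\begin{prob}
Does ZFC prove $D(\kappa,\mu)$ for every singular $\kappa$ with
$2^\mu<\cf(\kappa)$? Can $D(\kappa,\omega)$ hold for a singular
$\kappa\leq\mathfrak c$?
\end{prob}

By Example \ref{exreg}, every stationary subset of a regular cardinal in
$\mathbf P$ reflects. So the only possible members of $\mathbf P$ below
$\aleph_{\omega_2}$ are successors of singular cardinals.

\begin{prob}
Is it consistent, relative to large cardinals, that
$\aleph_{\omega+1}\in\mathbf P$, or even that $D(\aleph_{\omega+1},\omega)$
holds?
\end{prob}

\begin{thebibliography}{99}

\bibitem{B} J.~Bergfalk, Ramsey theory for monochromatically well-connected
subsets, arXiv:1902.10912.

\bibitem{BHS} J.~Bergfalk, M.~Hru\v s\'ak and S.~Shelah, Ramsey theory for
highly connected monochromatic subgraphs, arXiv:1812.06386.

\bibitem{BP} C.~B\"urger and M.~Pitz, Partitioning edge-coloured infinite
complete bipartite graphs into monochromatic paths, \emph{Israel J. Math.} 238
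(2020); arXiv:1808.09836.

\bibitem{CS} D.~Conlon and M.~Stein, Monochromatic cycle partitions in local
edge colourings, arXiv:1403.5975.

\bibitem{D} K.~J.~Devlin, \emph{Constructibility}, Springer, 1984.

\bibitem{ESSS} M.~Elekes, D.~T.~Soukup, L.~Soukup and Z.~Szentmikl\'ossy,
Decompositions of edge-colored infinite complete graphs into monochromatic
paths, \emph{Discrete Math.} 340 (2017), 2053--2069.

\bibitem{EK} P.~Erd\H os and S.~Kakutani, On non-denumerable graphs,
\emph{Bull. Amer. Math. Soc.} 49 (1943), 457--461.

\bibitem{HKSS} A.~Hajnal, P.~Komj\'ath, L.~Soukup and I.~Szalkai,
Decompositions of edge colored infinite complete graphs, \emph{Colloq. Math.
Soc. J\'anos Bolyai} 52 (1987), 277--280.

\bibitem{HSZ} M.~Hru\v s\'ak, S.~Shelah and J.~Zhang, More Ramsey theory for
highly connected monochromatic subgraphs, arXiv:2305.00882.

\bibitem{J} T.~Jech, \emph{Set Theory}, third millennium edition, Springer,
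2003.

\bibitem{Jen} R.~B.~Jensen, The fine structure of the constructible hierarchy,
\emph{Ann. Math. Logic} 4 (1972), 229--308.

\bibitem{LH} C.~Lambie-Hanson, A note on highly connected and well-connected
Ramsey theory, arXiv:2005.10812.

\bibitem{LS} R.~Lang and M.~Stein, Local colourings and monochromatic
partitions in complete bipartite graphs, arXiv:1501.05619.

\bibitem{LiW} H.~Li and L.~Wang, Superlinear lower bounds for monochromatic
path partitions, arXiv:2608.09895.

\bibitem{LiuW} Z.~Liu and C.~Wu, Four-colour counterexamples for monochromatic
path partitions, arXiv:2611.06362.

\bibitem{R} R.~Rado, Monochromatic paths in graphs, \emph{Ann. Discrete Math.}
3 (1978), 191--194.

\bibitem{RST} N.~Robertson, P.~Seymour and R.~Thomas, Excluding infinite
minors, \emph{Discrete Math.} 95 (1991), 303--319.

\bibitem{S} D.~T.~Soukup, Decompositions of edge-coloured infinite complete
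graphs into monochromatic paths II, \emph{Israel J. Math.} 221 (2017),
235--273; arXiv:1507.06187.

\bibitem{T} S.~Todorcevic, Partitioning pairs of countable ordinals,
\emph{Acta Math.} 159 (1987), 261--294.

\end{thebibliography}

\end{document}
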